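\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On the Waring--Goldbach problem with clustered summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge2$, $s>\max(k^2+k,42)$ and $\theta>0.525$. It is known that every large $n$ obeying the usual congruence is of the form $p_1^k+\dots+p_s^k$, with primes lying within $x^\theta$ of $x=(n/s)^{1/k}$. We show that, for the same $s$ and $\theta$, the primes can be taken distinct and far closer to one another: the product of the gaps between consecutive summands can be brought down from $x^{\theta(s-1)}$ to $x^{(1+\sqrt2)k+O(\log k)}$. When $k$ and $s/k^2$ are large we obtain $x^{(1+o(1))k}$. This is asymptotically best possible, since no exponent below $k-1$ is admissible.
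\end{abstract}

\section{Introduction}
Let $k\ge2$. If $p^\tau\|k$, put $\eta(k,p)=\tau+2$ when $p=2$ and $\tau>0$, and $\eta(k,p)=\tau+1$ otherwise. Set $R_k=\prod_{(p-1)\mid k}p^{\eta(k,p)}$. The Waring--Goldbach problem with almost equal summands asks for solutions in primes of
\begin{equation}\label{main}
n=p_1^k+\dots+p_s^k,\qquad |p_i-x|\le x^\theta,\qquad x=(n/s)^{1/k},
\end{equation}
for all large $n\equiv s\pmod{R_k}$. Wei and Wooley \cite{WW} first obtained some $\theta<1$ for every $k$. For $s>k^2+k$, Kumchev and Liu \cite{KL} reached $\theta>31/40$, and with two more summands Matom\"aki and Shao \cite{MS} reached $\theta>2/3$.

Salmensuu \cite{Sal}, building on Matom\"aki, Maynard and Shao \cite{MMS}, reduced the problem to a lower bound
\begin{equation}\label{hyp}
\pi(y+y^{\theta_0};d,c)-\pi(y;d,c)\ge\frac{\alpha^-y^{\theta_0}}{\phi(d)\log y}\qquad\big((c,d)=1,\ y\ge y_0(d)\big)
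\end{equation}
with some $\theta_0<\theta$ and $\alpha^->0$. He solved (\ref{main}) for $\theta>1/2$ and
$s>\max\big(\frac2{\alpha^-(2\theta-1)},\frac{k+2}{\alpha^-\theta},k^2+k\big)$.
Wang \cite{Wang} relaxed this to $s>\max(\frac{2}{\alpha^-\theta},k^2+k)$. One may take $\alpha^-=0.99$ if $\theta_0>0.55$, and $\alpha^-=0.09$ if $\theta_0>0.525$ \cite[Theorems 10.3 and 10.8]{Har}.

There is little room left in $\theta$. An argument of Wright rules out $\theta<1/2$ (see \cite[Remark 1]{Sal}), and any admissible $\theta$ bounds the gaps between primes, for which Li \cite{Li} has announced the exponent $0.52$. But these obstructions concern only the \emph{largest} distance between the summands. We show that, with no extra summands, most distances can be made far smaller than $x^{1/2}$.

A \emph{system of blocks} is a family of subsets of $\{1,\dots,s\}$, each with at least two elements, any two of which are nested or disjoint. An index lying in no block is \emph{free}. The system is \emph{complete} if every integer in $[0,k^2]$ is the size of a union of maximal blocks and free indices. Let $j(m)$ be the largest integer $j\ge0$ with $j(j+1)m<s$, and put
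\begin{equation}\label{lam}
\lambda(m)=\frac1{j(m)+1}\le\sqrt{\frac ms}+\frac ms .
\end{equation}
The inequality holds because $\frac1{j+1}=\frac1{j+2}+\frac1{(j+1)(j+2)}$ and $(j+1)(j+2)\ge s/m$ for $j=j(m)$.

\begin{Theorem}\label{T1}
Let $k\ge2$, $s>k^2+k$ and $\theta\in(1/2,1)$, and assume (\ref{hyp}) for some $\theta_0<\theta$. Fix a complete system of blocks with more than $\max(10,\frac2{\alpha^-\theta})$ free indices. Then for every sufficiently large $n\equiv s\pmod{R_k}$ there is a solution of (\ref{main}) in distinct primes such that
\[
|p_i-p_{i'}|\le x^{\lambda(|B|)}\qquad\text{for every block $B$ and all } i,i'\in B .
\]
\end{Theorem}

With no blocks this gives the theorems of Salmensuu and Wang for $s\ge11$. For $\theta>0.525$ it is unconditional, and $43$ free indices suffice whatever the value of $k$.

To measure how nearly equal distinct numbers are, let $\mathcal G(p_1,\dots,p_s)$ be the product of the $s-1$ gaps between them in increasing order. Condition (\ref{main}) gives only $\mathcal G\ll x^{\theta(s-1)}$, an exponent larger than $k^2/2$.

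\begin{Theorem}\label{T2}
Let $k\ge2$ and $\theta\in(0.525,1)$.
\begin{enumerate}
\item[(i)] If $s>\max(k^2+k,42)$, then for every large $n\equiv s\pmod{R_k}$ there is a solution of (\ref{main}) in distinct primes with $\mathcal G\le x^{(1+\sqrt2)k+C_0\log k}$. Here $C_0$ is absolute.
\item[(ii)] For each $\xi>0$ there is $C(\xi)$ such that, if $k\ge C(\xi)$ and $s\ge C(\xi)k^2$, the same holds with $\mathcal G\le x^{(1+\xi)k}$.
\item[(iii)] For any $s$ and $\xi>0$, almost no $n$ is a sum of $s$ $k$th powers of distinct positive integers with $\mathcal G\le x^{k-1-\xi}$.
\end{enumerate}
\end{Theorem}

Thus for $s=k^2+k+1$ the geometric mean of the gaps can be made $x^{(1+\sqrt2+o(1))/k}$, and the order $1/k$ of this exponent is optimal.

\section{Outline}
We apply the transference principle to the free variables only. They are too few to satisfy a restriction estimate, so our transference lemma (Section \ref{S4}) leaves a remainder $D$ with small Fourier transform. Its hypotheses are checked in Sections \ref{S6}--\ref{S8}. The other variables have to average $D$ away.

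For Theorem \ref{T1} they do so through a decoupling inequality for $k$th powers, which passes from one interval length to a shorter one. It is a scale-by-scale form of Daemen's binomial descent \cite{Dae} and rests on the theorem of Bourgain, Demeter and Guth \cite{BDG}. Descending to length $x^{1/(j+1)}$ needs only the moment $j(j+1)$, which is why a block of about $s/j^2$ primes may act as one variable.

Theorem \ref{T2}(ii) uses too few tuples for square-root cancellation to suffice. In Section \ref{S9} we take clusters of primes whose sums nearly fill generalised progressions. We place them so that the total stays well spread when any one cluster is removed. This lets us smooth the clusters one at a time, with a pointwise error.

\medskip\noindent\textbf{Remark.} We do not lower $\theta$ itself, nor the threshold $k^2+k$. One expects the exponent in Theorem \ref{T2}(i) to be $k-1+\epsilon$. We reach this only asymptotically, and only for the larger values of $s$ in (ii).

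\section{Notation}
We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$, $e(\alpha)=e^{2\pi i\alpha}$ and $\wh f(\alpha)=\sum_tf(t)e(\alpha t)$. Norms on $\Z$ use counting measure. The letter $\epsilon$ denotes an arbitrarily small positive number, which may vary. Implied constants may depend on $k,s,\epsilon$ and the other fixed parameters, but on the parameter $w$ below only where indicated. We take $x$ large in terms of all of them. A \emph{dyadic interval} is a set $[aY,(a+1)Y)\cap\Z$ with $a\in\Z$ and $Y\in\{1,2,4,\dots\}$.

\section{Transference principle}\label{S4}
\begin{Lemma}[{\cite[Lemma 5]{Sal}}]\label{dense}
For $r\ge3$ and $\epsilon_1>0$ there are $\eta_1,c_1>0$ with the following property. Let $N$ be large, and let $g_1,\dots,g_r:[N]\to[0,1]$ have mean at least $1/r+\epsilon_1$ on each arithmetic progression in $[N]$ with at least $\eta_1N$ terms. Then $g_1*\dots*g_r\ge c_1N^{r-1}$ on $[N/2,N]$.
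\end{Lemma}

\begin{Lemma}\label{transfer}
For $r\ge11$, $\epsilon_0>0$ and $A\ge1$ there are $\eta,c_0>0$ with the following property. Let $N$ be large and $Z\ge1/\eta$. Suppose that each of $f_1,\dots,f_r:[N]\to\R_{\ge0}$ satisfies:
\begin{enumerate}
\item \textbf{(Mean condition)} $f_i$ has mean at least $1/r+\epsilon_0$ on each progression in $[N]$ with at least $\eta N$ terms;
\item \textbf{(Pseudorandomness condition)} $f_i\le\nu_i$ for some $\nu_i$ with $\|\wh{\nu_i}-\wh{1_{[N]}}\|_\infty\le\eta N$;
\item \textbf{(Large values)} for $1\le K\le Z$, every $1/N$-separated subset of $\T$ on which $|\wh{f_i}|\ge N/K$ has at most $AK^{21/2}$ points.
\end{enumerate}
Then $f_1*\dots*f_r\ge c_0N^{r-1}+D$ on $[N/2,N]$ for some real $D\in\ell^2(\Z)$ with
\begin{equation}\label{D}
|\wh D|\le\frac NZ\sum_i\prod_{j\ne i}|\wh{f_j}|,\qquad \sum_{|t|\le T}|D(t)|\ll N^{r-1}(N+T)\quad(T\ge1).
\end{equation}
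\end{Lemma}

\begin{proof}
We use Green's construction of a dense model \cite{Gre}. Let $\kappa>0$ be small, and $\eta$ small in terms of $\kappa$. Take a maximal $1/N$-separated subset $\Omega_i$ of $\{|\wh{f_i}|\ge\kappa N\}$. Let $b_i$ be the uniform probability measure on
\[
\{t:|t|\le\kappa N,\ \|t\alpha\|\le\kappa\text{ for all }\alpha\in\Omega_i\}.
\]
By condition 3 and the pigeonhole principle, this set has $\gg_{\kappa,A}N$ elements.

Put $g_i=f_i*b_i*b_i$. Condition 2 gives $g_i\le1+\eta N\|b_i\|_2^2\le1+\kappa$. A translation by at most $2\kappa N$ moves at most $2\kappa N$ terms of a progression out of $[N]$. So Lemma \ref{dense} applies to the functions $g_i1_{[N]}/(1+\kappa)$ with $\epsilon_1=\epsilon_0/2$, and $g_1*\dots*g_r\ge c_1N^{r-1}$ on $[N/2,N]$.

Let $\varphi_i=|\wh{f_i}|/N\le2$. Write $f_1*\dots*f_r-g_1*\dots*g_r=D+D'$, where $\wh D$ is supported on $\{\min_i\varphi_i<1/Z\}$ and $\wh{D'}$ on the complement. As $0\le\wh{b_i}^2\le1$, the first bound in (\ref{D}) holds. Where $\varphi_i\ge\kappa$ we have $1-\wh{b_i}^2\ll\kappa$, so everywhere $\varphi_i(1-\wh{b_i}^2)\ll\kappa^{1/4}\varphi_i^{3/4}$. Since $r-1/4>21/2$, condition 3 and a dyadic decomposition give
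\[
\|D'\|_\infty\ll\kappa^{1/4}N^r\sum_i\int_{\varphi_i\ge1/Z}\varphi_i^{\,r-1/4}\ll A\kappa^{1/4}N^{r-1}.
\]
For small $\kappa$ we may take $c_0=c_1/2$. The second bound in (\ref{D}) follows since $\|D+D'\|_1\ll N^r$.
\end{proof}

\section{Proof of the main theorem}\label{S5}
\subsection{Definitions}
Let $r$ be the number of free indices. Fix $\max(\theta_0,1/2)<\theta_1<\theta_2<\theta$ with $r\alpha^-\theta_1>2$. Let $w>k$ be a large constant, and put
\[
H=x^{\theta_2},\qquad z=x^{\theta_1/2},\qquad W=k\prod_{p\le w}p,\qquad N=\lfloor x^{k-1}H/W\rfloor .
\]
Let $H_0\asymp H/\log x$ be a power of two.

For squarefree $q$ let $\psi_q=\prod_{p\mid q}\psi_p$, where $\psi_p(v)=-1$ if $p\mid v$ and $\psi_p(v)=1/(p-1)$ otherwise. With sums over squarefree $q\le z$ coprime to $W$, put
\[
G=\sum_q\frac1{\phi(q)},\qquad \rho^+(v)=\Big(\frac1G\sum_q\psi_q(v)\Big)^2 .
\]
This is Selberg's majorant. It is standard that $\frac{\phi(W)}W\log z\le G\ll\log x$, and that $\rho^+(v)=(\sum_{d\mid v,\,d\le z}\lambda_d)^2$ with $|\lambda_d|\le1$. Also $\rho^+(p)=1$ for primes $p>z$.

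Let $c\in[W]$ be coprime to $W$, and let $m$ be an integer with $kWm=x^k+O(x^{k-1}H)$. For positive $v=c+Wy$ put
\[
t(v)=\frac{v^k-c^k}{kW}-m .
\]
This is an integer polynomial in $y$, with coefficients congruent to those of $c^{k-1}y-m$ modulo each $p\le w$. By Hensel's lemma,
\begin{equation}\label{perm}
y\mapsto t(c+Wy)\text{ permutes }\Z/q\Z\text{ if no prime factor of $q$ exceeds $w$.}
\end{equation}
The $v$ with $t(v)\in[N]$ are those in an interval of length $(1+o(1))H$, within $O(H)$ of $x$. For these $v$ set
\[
f(t(v))=Gx^{k-1}1_{v\text{ prime}},\qquad \nu(t(v))=Gx^{k-1}\rho^+(v),
\]
and let $f=f_{c,m}$ and $\nu$ vanish elsewhere. Then $0\le f\le\nu$.

For a block $B$ let $Y_B$ be the largest power of two not exceeding $\min(x^{\lambda(|B|)},H_0)$. For a singleton $B$ put $Y_B=1$. Let $I\subset[x/2,2x]$ be dyadic with $Y_B\le|I|\le H_0$. Let $\mathcal T_B(I)$ be the set of $\mathbf v\in I^B$ such that, for every block $B'\subseteq B$, the $v_i$ with $i\in B'$ lie in one dyadic interval of length $Y_{B'}$. Given sets $A_i\subset\Z$, define
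\[
F_{B,I}(\alpha)=\E_{\mathbf v\in\mathcal T_B(I)}\prod_{i\in B}1_{A_i}(v_i)e(\alpha v_i^k),\qquad V(Y)=\prod_{l=1}^k\min(Y^l,x).
\]
Note that $V(H_0)=x^{k-1}H_0$.

\subsection{Key lemmas}
\begin{Lemma}[Mean condition]\label{mean}
If $w\ge2/\eta$, then $f$ has mean at least $\alpha^-\theta_1/2-o(1)$ on each progression in $[N]$ with at least $\eta N$ terms.
\end{Lemma}

\begin{Lemma}[Pseudorandomness condition]\label{pseudo}
We have $\|\wh\nu-\wh{1_{[N]}}\|_\infty\le2w^{-1/3}N$.
\end{Lemma}

\begin{Lemma}[Large values]\label{large}
There are $A,\delta_0>0$, independent of $w$, such that $f$ satisfies condition 3 of Lemma \ref{transfer} with $Z=x^{\delta_0}$.
\end{Lemma}

\begin{Lemma}[Restriction estimate]\label{restr}
For every block or singleton $B$, uniformly in $I$ and the sets $A_i$,
\[
\int_\T|F_{B,I}|^{(s-1)/|B|}\ll x^\epsilon/V(|I|).
\]
\end{Lemma}

These are proved in Sections \ref{S6}--\ref{S8}.

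\subsection{Conclusion}
All primes of a maximal block will lie in one residue class, so we need a weighted local lemma.

\begin{Lemma}\label{local}
Let $a_1,\dots,a_M$ be positive integers, at least eight of them equal to $1$, whose subset sums include $0,1,\dots,k^2$. If $n\equiv\sum a_i\pmod{R_k}$, then $n\equiv\sum a_ic_i^k$ is soluble in units $c_i$ to every modulus.
\end{Lemma}

\begin{proof}
Fix $p$ and let $q=p^{\eta(k,p)}$. The group $U$ of $k$th powers of $p$-adic units contains $1+q\Z_p$, and some $a_i$ is $1$. So it suffices to work modulo $q$. If $(p-1)\mid k$, take all $c_i=1$.

Otherwise $p$ is odd and some $u\in U$ has $u\not\equiv1\pmod p$. Taking $c_i^k\in\{1,u\}$ gives the values $\sum a_i+b(u-1)$ for $0\le b\le k^2$. These cover all classes if $q\le k^2+1$. If $q\ge k^2+2$, then $p\nmid k$ and $q=p$, and the image of $U$ in $\mathbb F_p^*$ has at least $(p-1)/k>\sqrt p$ elements. By a theorem of Glibichuk \cite{Gli}, every element of $\mathbb F_p$ is a sum of eight elements of any subgroup of order greater than $\sqrt p$.
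\end{proof}

Choose $\eta$ by Lemma \ref{transfer}, with $2\epsilon_0=\alpha^-\theta_1/2-1/r$ and with $A$ from Lemma \ref{large}. Then take $w$ large. Let $c_1,\dots,c_r\in[W]$ be coprime to $W$. Put $m_0=\lfloor x^k/(kW)\rfloor$ and
\[
m_i=m_0+2iN\quad(1\le i<r),\qquad m_r=m_0-r(r-1)N-\lfloor3N/4\rfloor .
\]
Lemma \ref{transfer} applies to $f_i=f_{c_i,m_i}$ and gives a function $D$. The primes counted by different $f_i$ lie in disjoint intervals, at distance $\asymp H$ from $x$.

Suppose we have a random tuple of $s-r$ distinct primes, all $x+O(H_0)$, whose $k$th powers have sum $S\equiv n-\sum c_i^k\pmod{kW}$. Then
\[
T(S)=\frac{n-S-\sum_{i\le r} c_i^k}{kW}-\sum_{i=1}^rm_i=\Big(\frac34+o(1)\Big)N
\]
is an integer. If
\begin{equation}\label{goal}
\E\,D(T(S))=o(N^{r-1}),
\end{equation}
then $f_1*\dots*f_r(T(S))>0$ for some tuple. That tuple extends to a solution of (\ref{main}) in distinct primes.

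\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{local}, choose units $c_i$ for the free indices and $c_B$ for the maximal blocks with $n\equiv\sum c_i^k+\sum|B|c_B^k\pmod{kW}$. Only their classes modulo $W$ matter. Let $J$ be the dyadic interval of length $H_0$ containing $\lfloor x\rfloor$. For $i$ in a maximal block $B$, list the primes $p\equiv c_B\pmod W$ of $J$ in increasing order, and let $A_i$ consist of those whose position is $i$ modulo $s$. These sets are disjoint.

A block $B$ is partitioned into its \emph{children}, the maximal blocks or singletons properly contained in it. We have
\begin{equation}\label{tree}
F_{B,I}=\E_{I'\subset I,\ |I'|=Y_B}F_{B,I'},\qquad F_{B,I'}=\prod_{B'\text{ child of }B}F_{B',I'}\quad(|I'|=Y_B).
\end{equation}
Work inside one maximal block. Let $Y_*$ be the least $Y_B$ of a block, which is at least a fixed power of $x$. Let $\pi_I$ count the listed primes in $I$, and put $d(I)=\max(0,\pi_I/(s|I|)-1/Y_*)$ for $|I|\ge Y_*$. Each $A_i$ has density at least $d(I)$ in $I$, and $d(I)$ is at most the average of $d$ over a dyadic partition of $I$. Hence (\ref{tree}) and Jensen's inequality give $F_{B,I}(0)\ge d(I)^{|B|}$ by induction. By (\ref{hyp}), $F_{B,J}(0)\gg x^{-\epsilon}$.

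Independently for each maximal block $B$, choose a uniformly random tuple in $\mathcal T_B(J)$ with all $v_i\in A_i$. Such tuples have the required spacing. By (\ref{D}),
\[
|\E\,D(T(S))|\ll x^{\epsilon-\delta_0}N^r\sum_i\int_\T\prod_{j\ne i}\frac{|\wh{f_j}(\alpha)|}N\prod_{B\text{ maximal}}\Big|F_{B,J}\Big(\frac\alpha{kW}\Big)\Big|\,d\alpha .
\]
Each $|\wh{f_j}(\alpha)|/N$ is at most $x^\epsilon$ times a sum of $O(\log x)$ functions $|F_{\{j\},I}(\alpha/(kW))|$ with $|I|=H_0$. All the functions $|F|$ here have period $1/(kW)$, so the dilation preserves their norms. The sizes of the blocks and singletons in the integrand add up to $s-1$. By H\"older's inequality and Lemma \ref{restr}, the integral is $\ll x^\epsilon/V(H_0)\ll x^{2\epsilon}/N$. This proves (\ref{goal}).
\end{proof}

We shall use two simple facts. First, on the line the increasing path is a minimum spanning tree, so $\mathcal G$ is at most the product of the edge lengths of any spanning tree. Second, let $M$ be fixed. By (\ref{hyp}) and the pigeonhole principle, any interval of length $H_0$ in $[x/2,2x]$ contains $M$ primes of a given reduced class modulo $W$ within a span $O_{M,w}(\log x)$. We call these a \emph{clump}.

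\begin{proof}[Proof of Theorem \ref{T2}(i) and (iii)]
First let $s=s_0:=\max(k^2+k+1,43)$. Take as blocks all intersections of $[64,s]$ with intervals $[a2^l,(a+1)2^l)$, $a,l\ge1$, that have at least two elements. This system is complete and has at least $43$ free indices, so Theorem \ref{T1} applies.

Each block has two children, which we join by an edge. A further $O(\log s)$ edges, of length at most $x$, complete a spanning tree. By (\ref{lam}),
\[
\frac{\log\mathcal G}{\log x}\le\sum_{2\le2^l\le s}\frac s{2^l}\Big(\sqrt{\frac{2^l}s}+\frac{2^l}s\Big)+O(\log s)\le(1+\sqrt2)k+O(\log k).
\]
If $s>s_0$, fix $0.525<\theta'<\theta''<\theta$. Subtract from $n$ the $k$th powers of a clump of $s-s_0$ primes in $[x+x^{\theta''},x+2x^{\theta''}]$, and apply the case $s_0$ with exponent $\theta'$. The centre decreases by $O(x^{\theta''})$, so the primes remain distinct and satisfy (\ref{main}). The clump increases $\mathcal G$ by a factor at most $x$.

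For (iii), a tuple is determined by its least member and its gaps. So there are $O(X^{1/k}X^{(k-1-\xi)/k}\log^sX)=o(X)$ relevant tuples with $n\le X$.
\end{proof}

\section{Mean condition}\label{S6}
\begin{proof}[Proof of Lemma \ref{mean}]
The progression $P$ has difference $q\le2/\eta\le w$. By (\ref{perm}), the condition $t(v)\in P$ says that $v$ lies in one reduced class modulo $Wq$ and in an interval of length $(1+o(1))q|P|H/N$. Since $\phi(Wq)=q\phi(W)$, (\ref{hyp}) shows that the mean of $f$ on $P$ is at least
\[
(\alpha^--o(1))\frac{Gx^{k-1}H}{N\phi(W)\log x}\ge(\alpha^--o(1))\frac{\log z}{\log x}.\qedhere
\]
\end{proof}

\section{Pseudorandomness condition}\label{S7}
\subsection{Minor arcs}
We use the following form of the type I estimate in \cite[Proposition 2.1]{MS}. There is $C=C(k)$ with this property. Let $u$ be a large integer, $u^{1/2}\le H\le u$, $L\ge\log u$, $|b_d|\le\tau_3(d)$ and $g(v)=\sum_{j\le k}\alpha_j(v-u)^j$. If
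\[
\Big|\sum_{d\le HL^{-C}}b_d\sum_{u<v\le u+H,\ d\mid v}e(g(v))\Big|\ge\frac HL,
\]
then some positive integer $q\le L^C$ has $\|q\alpha_j\|\le L^CH^{-j}$ for $1\le j\le k$.

\begin{Lemma}\label{minor}
There are $C',\delta_2>0$, independent of $w$, such that the following holds. If $1\le K\le x^{\delta_2}$ and $|\wh\nu(\alpha)|\ge N/K$, then $\alpha=a/q+\beta$ with $q,N|\beta|\le(K\log x)^{C'}$.
\end{Lemma}

\begin{proof}
Detect $v\equiv c\pmod W$ by additive characters. Apply the estimate to $g(v)=\alpha v^k/(kW)+hv/W$, with $L=K\log^2x$. This is permitted because $z^2\le HL^{-C}/2$ for small $\delta_2$. Multiplying by $kW\,k!/\binom kj$, we find $q\le L^{C+1}$ with
\[
\|q\alpha u^{k-j}\|\le L^{C+1}H^{-j}\qquad(1\le j\le k).
\]
Let $\gamma=\|q\alpha\|$. The bound $\gamma u^{k-j}\le L^{C+1}H^{-j}$ holds for $j=k$. If it holds for some $j\ge2$, then $\gamma u^{k-j+1}<1/2$, because $\theta_2>1/2$ and $\delta_2$ is small. Hence it holds for $j-1$. The case $j=1$ gives the lemma.
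\end{proof}

\subsection{Major arcs}
Let $\nu^{(h)}$ be $\nu$ restricted to the points $t(v)$ with $(v,h)=1$. Put $\delta_1=\min(\theta_2-\theta_1,1-\theta_2)/5$.

\begin{Lemma}\label{major}
If $(a,q)=1$ and $h,q,N|\beta|\le x^{\delta_1}$, then
\[
\wh{\nu^{(h)}}(a/q+\beta)=S_h(a/q)\wh{1_{[N]}}(\beta)+O(Nx^{-\delta_1}).
\]
Here $S_1(0)=1$, $|S_1(a/q)|\le w^{-1/3}$ for $q>1$, and $S_h(a/q)\ll q^{-0.49}$ when $q\mid h$.
\end{Lemma}

\begin{proof}
Write $\langle\cdot\rangle$ for the mean of a periodic function over $v\equiv c\pmod W$, and set
\[
S_h(a/q)=G\big\langle\rho^+(v)1_{(v,h)=1}e(at(v)/q)\big\rangle .
\]
The $\psi_q$ with $(q,W)=1$ are orthogonal, with $\langle\psi_q^2\rangle=1/\phi(q)$. Hence $G\langle\rho^+\rangle=1$.

Expand $\rho^+1_{(v,h)=1}$ as a divisor sum, whose coefficients have total size at most $z^2h$. Split $y$ into classes modulo $q$ and replace each sum of $e(\beta t(v))$ by an integral. As $dt/dy=x^{k-1}(1+O(H/x))$, this gives the formula with error
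\[
\ll Gx^{k-1}z^2hq(1+N|\beta|)+NH/x\ll Nx^{-\delta_1}.
\]

If $q$ has a prime factor $p\le w$, then $S_h(a/q)=0$ by (\ref{perm}) and the Chinese remainder theorem. For $p>w$ and $p\nmid a'$, the mean of $e(a'v^k/p^l)$ over units $v$ is at most $2kp^{-1/2}$ in modulus if $l=1$, and is zero if $l\ge2$.

Suppose now that $(q,W)=1$. Once we specify which primes of $qh$ divide $v$, the weight $\rho^+(v)$ is independent of $v$ modulo $q$. For $q\mid h$ this gives $|S_h(a/q)|\le q^{-1/2}\prod_{p\mid q}2k\ll q^{-0.49}$.

For $h=1$, let $g\mid q$ be squarefree. On multiples of $g$, the sum defining $\rho^+$ becomes a combination of the $\psi_{q'}$ with $(q',g)=1$, with coefficients at most $\prod_{p\mid g}2$. So $G\langle\rho^+1_{g\mid v}\rangle\le\prod_{p\mid g}4/p$. Therefore, for $q>1$ and $w$ large,
\[
|S_1(a/q)|\le\prod_{p\mid q}\Big(\frac4p+\frac{2k}{\sqrt p}\Big)\le w^{-1/3}.\qedhere
\]
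\end{proof}

\begin{proof}[Proof of Lemma \ref{pseudo}]
If $\alpha=a/q+\beta$ with $q,N|\beta|\le x^{\delta_1}$, use Lemma \ref{major}, noting that $\wh{1_{[N]}}(\alpha)\ll q$ when $q>1$. For all other $\alpha$ we have $\wh{1_{[N]}}(\alpha)=o(N)$, and $\wh\nu(\alpha)=o(N)$ by Lemma \ref{minor}.
\end{proof}

\section{Restriction estimate}\label{S8}
\subsection{Large values}
Complete sums of $k$th powers decay only like $q^{-1/k}$, which would force about $2k$ free variables. We avoid this by inserting coprimality conditions in the Hal\'asz--Montgomery argument. Compare \cite[Section 3]{CD}, where a Gram matrix is formed over the integers coprime to one modulus.

\begin{proof}[Proof of Lemma \ref{large}]
Suppose that $R$ functions $e_a$ satisfy $|\sum_tf(t)e_a(t)|\ge N/K$. As $f\le\nu$ and $\sum\nu\le2N$, Cauchy's inequality gives
\begin{equation}\label{HM}
\frac{R^2N}{2K^2}\le\sum_{a,b}\Big|\sum_t\nu(t)e_a(t)\overline{e_b(t)}\Big| .
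\end{equation}
Let $\alpha_1,\dots,\alpha_R$ be the separated points, and first take $e_a(t)=e(\alpha_at)$. Then for some $b$ there are $R'\ge R/(8K^2)$ indices $a$ with $|\wh\nu(\alpha_a-\alpha_b)|\ge N/(4K^2)$. By Lemma \ref{minor}, each of these differences lies within $Q/N$ of a fraction with denominator $q_a\le Q$, where $Q=(4K^2\log x)^{C'}$.

Apply (\ref{HM}) again to these $R'$ indices, now with $e_a(t(v))=e(\alpha_at(v))1_{(v,q_a)=1}$. The new factor is $1$ on the support of $f$. For two such indices write $\alpha_a-\alpha_{a'}=l/q+\beta$, with $(l,q)=1$, $q\mid q_aq_{a'}$ and $N|\beta|\le2Q$. If $\delta_0$ is small, Lemma \ref{major} with $h=q_aq_{a'}$ bounds the corresponding term by
\[
O\big(Nq^{-0.49}(1+N|\beta|)^{-1}+Nx^{-\delta_1}\big).
\]
For a large constant $C_1$, the error terms and the terms with $\max(q,N|\beta|)>C_1K^{4.1}$ are absorbed by the left side of (\ref{HM}). Separation then gives
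\[
R'K^{-2}\ll\log(2K)\sum_{q\le C_1K^{4.1}}q^{0.51}\ll K^{13/2}.
\]
Hence $R\ll K^{21/2}$.
\end{proof}

\subsection{Decoupling for \emph{k}th powers}
Put $t_i=i(i+1)/2$ and $\Gamma(y)=(y,\dots,y^i)$. Let $\Delta$ be a positive integer and $p\ge2t_i$. For $a\in\Delta^{-1}\Z\cap[0,1)$, let $g_a$ be a Schwartz function on $\R^i$ with frequencies in
\[
\mathcal U_a=\Big\{\Gamma(a)+\sum_{l\le i}\xi_l\Gamma^{(l)}(a):\ \xi_l=O(\Delta^{-l})\Big\}.
\]
The decoupling theorem of \cite{BDG} (see \cite{GLYZ} for the form with parallelepipeds), interpolated with the trivial bound at $p=\infty$, states that
\begin{equation}\label{BDG}
\|\E_ag_a\|_p^p\ll\Delta^{\epsilon-t_i}\,\E_a\|g_a\|_p^p .
\end{equation}

\begin{Lemma}\label{dec}
Fix integers $m,j\ge1$ and a real $p\ge j(j+1)$. Let $Y\le Y'\le H_0$ be powers of two, with $Y\ge x^{1/(j+1)}/2$ or $j\ge k$. Let $I$ run over the dyadic intervals of length $Y$ in a dyadic interval $I'\subset[x/2,2x]$ of length $Y'$. Let
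\[
F_I(\alpha)=\sum_{\mathbf v\in I^m}b(\mathbf v)e\big(\alpha(v_1^k+\dots+v_m^k)\big)
\]
with arbitrary coefficients. Then
\[
V(Y')\|\E_IF_I\|_p^p\ll x^\epsilon V(Y)\,\E_I\|F_I\|_p^p .
\]
\end{Lemma}

\begin{proof}
The inequality can be iterated, and it is trivial when $\Delta=Y'/Y$ is bounded. So we split the passage from $Y'$ to $Y$ into $O(1)$ steps. We may then assume that, for some $i\le\min(j,k)$ and a small constant $c>0$,
\[
Y'^{\,i}\le cx,\qquad \Delta^i\le x/H_0,\qquad\text{and either $i=k$ or $Y^{i+1}\ge x$.}
\]
Then $V(Y')/V(Y)=\Delta^{t_i}$.

Let $u=\min I'$ and $\phi_l(y)=\sum_{h\ge l}\binom khu^{l-h}y^h$ for $1\le l\le i$. For integers $a,y$ we have
\begin{equation}\label{shift}
au^{l-k-1}(u+y)^k\equiv(a/u)\phi_l(y)\pmod1 .
\end{equation}
Put $\Phi_l(\mathbf v)=\sum_h\phi_l(v_h-u)$, so that $0\le\Phi_l\le m2^kcx$. Let $F$ be one of the $F_I$, or their average. Define $F(\alpha,\beta)$, for $\beta\in\R^i$, by inserting the factor $e(\sum_l\beta_l\Phi_l(\mathbf v))$ in each term. Let $\mathcal N(\beta)=\|F(\cdot,\beta)\|_{L^p(\T)}$.

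For $\beta\in u^{-1}\Z^i$, (\ref{shift}) shows that $F(\cdot,\beta)$ is a translate of $F$, so $\mathcal N(\beta)=\|F\|_p$. Bernstein's inequality, applied after pairing with a function in $L^{p'}(\T)$, shows that $\mathcal N$ has Lipschitz constant $O(cx\sup\mathcal N)$. For small $c$ it follows that $\mathcal N(\beta)\asymp\|F\|_p$ for all $\beta$.

Let $\mathbf v\in I^m$ and $a=(\min I-u)/Y'$. The vector with coordinates $\Phi_l(\mathbf v)/(m\binom klY'^{\,l})$ equals
\[
\E_{h\le m}\Gamma\big((v_h-u)/Y'\big)+O(Y'/x).
\]
It lies in $\mathcal U_a$, by Taylor's formula and the bound $Y'/x\le\Delta^{-i}$. Rescale $\beta$ accordingly, and multiply $F_I(\alpha,\beta)$ by a nonzero Schwartz function of $\beta$ with frequencies $O(\Delta^{-i})$. Apply (\ref{BDG}) for each $\alpha$ and integrate over $\alpha$. Using $\mathcal N(\beta)\asymp\|F\|_p$ on both sides gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restr}]
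We induct on $|B|$. With $j=j(|B|)$ we have $(s-1)/|B|\ge j(j+1)$, and $j\ge k$ for singletons. If $|I|>Y_B$, then $Y_B<H_0$, so $j\ge1$ and Lemma \ref{dec} applies. This reduces us to $|I|=Y_B$. For a singleton that case is trivial. For a block it follows from (\ref{tree}), H\"older's inequality and the inductive hypothesis for the children.
\end{proof}

\section{The optimal constant}\label{S9}
We prove Theorem \ref{T2}(ii), with $4\xi$ in place of $\xi\in(0,1)$. Keep the notation of Section \ref{S5}, with $r=43$ and $0.525<\theta_0<\theta_1<\theta_2<0.6$. Put
\[
C=\lceil10/\xi\rceil+3,\qquad\tau=\xi/100,\qquad\rho=\tau/(2^{C+4}C),
\]
and let $k\ge3C^2$.

\subsection{Clusters}
A \emph{cluster} $\cl=(u,Y,d)$ consists of an integer $u=x+O(H_0)$, a length $Y\le H_0$ exceeding a fixed power of $x$, and a degree $d\le k$. We require that $(u,u+Y]$ contain $\gg_wY/\log x$ primes $p\equiv1\pmod W$.

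Split these primes into two halves, and form all $t_d$-tuples of distinct primes from the first half. Vinogradov's mean value theorem \cite{BDG} bounds the number of solutions of the degree $d$ system in $2t_d$ variables from $[1,Y]$ by $O(Y^{t_d+\epsilon})$. By Cauchy's inequality, the vectors $\mathbf h=(\sum_p(p-u)^l)_{l\le d}$ therefore take $\gg x^{-\epsilon}Y^{t_d}$ values. Keep one tuple for each value.

Let $\sigma_\cl$ be the distribution of $\sum(p^k-u^k)$ over the kept tuples. Let $\pi_\cl$ be the distribution of $p^k-u^k$ over the second half, and put $\mu_\cl=\sigma_\cl*\pi_\cl$. Thus a cluster uses $t_d+1$ distinct primes. Define
\[
\vartheta_\cl(\alpha)=\Big(\binom klu^{k-l}\alpha\Big)_{1\le l\le d}\in\T^d,\qquad
\mathcal K_\cl=\{\alpha:\|\vartheta_\cl(\alpha)_l\|\le5Y^{-l}\text{ for all }l\le d\}.
\]
We call $\cl$ \emph{linear at width} $\omega$ if $d=k$ or $\omega x^{k-d-1}Y^{d+1}\le x^{-1/2}$. In that case the terms of degree above $d$ in $(u+y)^k$ are $O(x^{-1/2}/\omega)$ for $|y|\le Y$.

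We use the following clusters, in disjoint intervals:
\begin{itemize}
\item two with $Y=x^{\xi/k}$ and $d=k$;
\item two with $Y=H_0$ and $d=3C^2$;
\item one \emph{generic} cluster for each $L\in[C^2,Ck]$ of the form $k(1+\rho)^a$ with $a\in\Z$, having $Y=x^{(1+\xi)\rho/L}$ and $d=\min(k,\lceil L\rceil+1)$.
\end{itemize}
Let $\omega_i=x^{-i}$ for $0\le i<J:=k-C^2+1$. Let $\omega_J$ be a large constant multiple of $1/(x^{k-1}H_0)$.

\begin{Lemma}\label{generic}
The points $u$ can be chosen so that the following holds for each $i<J$. If $|\alpha|\le\min(\omega_i,1/2)$, and $\alpha\in\mathcal K_\cl$ for all but at most one of the clusters linear at width $\omega_i$, then $|\alpha|\le\omega_{i+1}$.
\end{Lemma}

\begin{proof}
Give each cluster its own interval of length $H_0$, these intervals being $2H_0$ apart. By (\ref{hyp}) and averaging, a proportion $\gg x^{-\epsilon}$ of the integers in each is admissible as $u$. Choose among them uniformly and independently.

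For $i=J-1$, the clusters with $Y=H_0$ are linear, and $\alpha u^{k-d}=o(1)$ for them. The descent in the proof of Lemma \ref{minor}, started at $l=d$, gives $|\alpha|\le\omega_J$.

For $i<J-1$ put $j=k-i-1\ge C^2$. We must exclude $x^{j-k}\le|\alpha|\le x^{j+1-k}$. One of the first two clusters gives $|\alpha|\le5x^{-\xi}$. The generic clusters with $L\ge j$ are linear, and we use only their conditions with $j-C\le l<j$. Replacing $5$ by $6$ in those conditions, we may restrict $\alpha$ to a net of spacing $x^{j-k-C-1}$ in this range. The net has $O(x^{C+2})$ points.

Fix such an $\alpha$ and such a cluster, and note that $Y^j\le x^{2\rho}$. Let
\[
g(u)=\alpha\sum_{j-C\le l<j}b_l\binom klu^{k-l},
\]
with integers $|b_l|\le Y^l$ not all zero. Let $l_0\le k-2$ be the least index with $b_{l_0}\ne0$, and put $X=|\alpha b_{l_0}|x^{k-l_0}$. Then $x\le X\le x^{C+2}$, and $|g^{(h)}(u)|\asymp Xx^{-h}$ for $h\le k-l_0$.

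Take the least $h\ge2$ with $\Lambda:=Xx^{-h}\le x^{-\tau}$. Since $|\alpha b_{l_0}|\le x^{-\tau}$, we have $h\le\min(k-l_0,C+3)$. Also $\Lambda\ge x^{-1-\tau}$, so $H_0^2\Lambda\ge x^\tau$. By van der Corput's $h$th derivative test, the mean of $e(g(u))$ over the interval of length $H_0$ is
\[
\ll\Lambda^{1/(2^h-2)}+(H_0^2\Lambda)^{-1/(2^h-2)}\ll x^{-\tau/2^{C+3}}=x^{-2\rho C}\le\prod_{j-C\le l<j}Y^{-l}.
\]
Majorising by Fej\'er kernels, we see that the $C$ conditions hold with probability $\ll x^\epsilon Y^{-C(j-C)}$.

Summing a geometric series gives $\sum_{L\ge j}\rho/L\ge(1-2/C)/j$. So the product of $Y^{C(j-C)}$ over these clusters is at least $x^{(1+\xi)(C-3)}\ge x^{C+7}$. Omitting one cluster loses at most a factor $x$. A union bound over $i$, $\alpha$ and the omitted cluster finishes the proof.
\end{proof}

Let $\mu$ be the convolution of all the $\mu_\cl$, and let $\mu^{\cl}$ be the convolution with $\mu_\cl$ omitted.

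\begin{Lemma}\label{sup}
For each cluster $\cl_0$ we have $\|\mu^{\cl_0}\|_\infty\ll x^\epsilon/N$.
\end{Lemma}

\begin{proof}
Fix $\varphi(y)\asymp(1+y^2)^{-1}$ with Fourier transform supported in $[-1,1]$; a sum of two shifted Fej\'er kernels will do. Put $U_\omega(t)=\omega\varphi(\omega t)$ on $\Z$. Let $P_\cl$ be the image of the measure $\prod_{l\le d}U_{Y^{-l}}(h_l)$ on $\Z^d$ under $\mathbf h\mapsto\sum_l\binom klu^{k-l}h_l$. It has mass $O(1)$, and $\wh{P_\cl}$ is supported in $\mathcal K_\cl$.

Under $\mu_\cl$, each vector of power sums has probability $\ll x^\epsilon Y^{-t_d}$. Also $U_\omega(t+O(1/\omega))\asymp U_\omega(t)$. Hence
\begin{equation}\label{maj}
\mu_\cl*U_\omega\ll x^\epsilon P_\cl*U_\omega\qquad\text{if $\cl$ is linear at width $\omega$.}
\end{equation}

Let $\mu_i$ and $P_i$ be the convolutions of the $\mu_\cl$ and of the $P_\cl$ over those $\cl\ne\cl_0$ that are linear at width $\omega_i$. We claim that $\mu_i\ll x^\epsilon P_i*U_{\omega_i}$. For $i=0$ this follows from (\ref{maj}).

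By Lemma \ref{generic}, the Fourier transform of $P_i*U_{\omega_i}$ is supported in $\|\alpha\|\le\omega_{i+1}$. So this function is reproduced by convolution with a kernel that is $O(U_{\omega_{i+1}})$. Therefore
\[
P_i*U_{\omega_i}\ll P_i*U_{\omega_i}*U_{\omega_{i+1}}\ll P_i*U_{\omega_{i+1}} .
\]
Applying (\ref{maj}) to the new clusters gives the claim for $i+1$. Every cluster is linear at width $\omega_J$, and $U_{\omega_J}\ll x^\epsilon/N$.
\end{proof}

\subsection{Smoothing}
\begin{Lemma}\label{smooth}
There is $\delta>0$ such that, for every small $\epsilon>0$, some function $\Xi$ supported on $|t|\le x^\epsilon N$ satisfies
\[
\int_\T|\wh\Xi|\ll x^{\delta_0/2}/N,\qquad\|\mu-\mu*\Xi\|_\infty\ll x^{-\delta}/N .
\]
\end{Lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(x^{-A})$ with $A$ as large as we please. Let $E\subset\T^d$ be a union of $M$ boxes with sides $1/Z_l$. Convolve the indicator function of the tripled boxes with a normalised high power of a product of Fej\'er kernels. This gives a \emph{cutoff} for $E$. It is a trigonometric polynomial with values in $[0,1]$, degrees at most $x^\epsilon Z_l$, and coefficients $O(M/\prod Z_l)$. Up to negligible errors, it is $1$ on $E$ and $0$ outside the boxes enlarged five times.

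We build $\wh\Xi$ as a product of cutoffs, in rounds $i=0,\dots,J-1$, starting from $\wh\Xi=1$. At the start of round $i$, the function $\wh\Xi$ is negligible outside a collection of arcs of length $\omega=\omega_i$. Let $\wh\kappa$ be a cutoff for these arcs. The round has one step for each cluster $\cl=(u,Y,d)$ linear at width $\omega$.

Before a step, suppose that $\|\Xi\|_1$, the number of arcs, and the number of boxes used so far are all at most $x^\gamma$, where $\gamma>0$ is small. Let $\Omega$ be the set of $\alpha$ in the enlarged arcs with $|\wh{\pi_\cl}(\alpha)|\ge x^{-3\gamma}$. On an arc with centre $\alpha_0$, linearity gives
\[
|\wh{\pi_\cl}(\alpha)|=|Q(\vartheta_\cl(\alpha-\alpha_0))|+O(x^{-1/2}),\qquad
Q(\vartheta)=\E_p\,e\Big(\alpha_0p^k+\sum_{l\le d}\vartheta_l(p-u)^l\Big).
\]
By Vinogradov's mean value theorem, $\int_{\T^d}|Q|^{2t_d}\ll x^\epsilon Y^{-t_d}$. Also $\partial_lQ\ll Y^l$. Hence $\vartheta_\cl(\Omega)$ is covered by $x^{O(\gamma)}$ boxes with sides $Y^{-l}$. Let $\psi$ be a cutoff for these boxes, put $\wh\chi=\psi\circ\vartheta_\cl$, and replace $\Xi$ by $\Xi*\chi$.

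Up to a negligible error, this changes $\mu*\Xi$ by $\mu^\cl*\Xi*g$, where $g=\mu_\cl*\kappa*\chi-\mu_\cl*\kappa$. To bound $\|g\|_1$, let $\mathcal Q\subset\Z^{d+1}$ be the box
\[
|h_0|\le x^{2\epsilon}/\omega,\qquad|h_l|\le x^{2\epsilon}Y^l\quad(1\le l\le d).
\]
Let $\mathcal P$ be its image under $\mathbf h\mapsto h_0+\sum_l\binom klu^{k-l}h_l$. Then $g$ is supported on $\mathcal P$.

The function $\sigma_\cl*\kappa$ is the image of a function on $\mathcal Q$ of size at most $x^{\gamma+O(\epsilon)}/|\mathcal Q|$. Each fibre in $\mathcal Q$ has $O(|\mathcal Q|/|\mathcal P|)$ points: translating it by one preimage of each point of $\mathcal P$ gives disjoint subsets of $2\mathcal Q$. Thus $\|\sigma_\cl*\kappa\|_2\le x^{\gamma+O(\epsilon)}|\mathcal P|^{-1/2}$. By the choice of $\chi$, we have $|\wh g|\le x^{-3\gamma}|\wh{\sigma_\cl}\wh\kappa|$ up to a negligible error. Cauchy's inequality and Parseval's identity give $\|g\|_1\le x^{-2\gamma+O(\epsilon)}$. By Lemma \ref{sup}, the change in $\mu*\Xi$ is at most $x^{-\gamma+O(\epsilon)}/N$ everywhere.

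At the end of the round, $\wh\Xi(\alpha)$ is negligible unless $\alpha$ lies in one of the arcs and each $\vartheta_\cl(\alpha)$ lies in one of the enlarged boxes. Two points with the same arc and the same boxes have a difference of size at most $\omega_i$, and this difference lies in every relevant $\mathcal K_\cl$. By Lemma \ref{generic}, they are within $\omega_{i+1}$ of each other. So $\wh\Xi$ is negligible outside $x^{O(\gamma)}$ arcs of length $\omega_{i+1}$.

There are $O(1)$ steps, and each multiplies $\gamma$ by $O(1)$. Start with $\gamma=2\delta$ sufficiently small. We finish with at most $x^{\delta_0/3}$ arcs of length $\omega_J$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(ii)}
There are $O_\xi(\log k)$ clusters, and they use $\sum(t_d+1)=O_\xi(k^2)$ primes. Besides these and the $43$ free primes, we use clumps of sizes $1,2,4,\dots,2^a$, where $2^a\le k^2<2^{a+1}$, and one more clump to make up $s$. Place the clumps within $O(H_0)$ of $x$, apart from each other and from the clusters. By Lemma \ref{local}, the classes of the clumps and the $c_i$ can be chosen so that $S\equiv n-\sum c_i^k\pmod{kW}$.

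We have $S=S_0+t$, where $S_0$ is fixed and $t$ has distribution $\mu$. Put $D_0(t)=D(T(S_0+t))$ when $T(S_0+t)\in\Z$, and $D_0(t)=0$ otherwise. By (\ref{D}) and Lemma \ref{smooth},
\[
|\E\,D(T(S))|\le\|\wh{D_0}\|_\infty\int_\T|\wh\Xi|+\|\mu-\mu*\Xi\|_\infty\sum_{|t|\le2x^\epsilon N}|D_0(t)|
\ll\big(x^{-\delta_0/2}+x^{\epsilon-\delta}\big)N^{r-1}.
\]
So (\ref{goal}) holds, and we obtain a solution of (\ref{main}) in distinct primes.

Finally, span each cluster by $t_d$ edges of length at most $Y$, and each clump by edges of length $O_w(\log x)$. A further $O_\xi(\log k)$ edges complete a spanning tree. Hence
\begin{align*}
\frac{\log\mathcal G}{\log x}&\le\xi(k+1)+(1+\xi)\rho\sum_L\frac{\min(k,L)^2}{2L}+O_\xi(\log k)\\
&\le\xi k+(1+\xi)\Big(1+\frac\rho2\Big)k+O_\xi(\log k).
\end{align*}
This is at most $(1+4\xi)k$ when $k$ is large. \qed

\end{document}
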